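\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\newcommand{\Ave}[1]{\langle #1\rangle}
\newcommand{\dw}{\mathrm{d}\omega}

\begin{document}

\begin{center}
\Large\bf Cancellation-free flavor limits on the top coupling\\ of charged Higgs bosons with general\\ diagonal Yukawa couplings
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Meson mixing limits on the top coupling $\lambda_{tt}$ of a charged Higgs boson are usually derived with the other quark couplings neglected or family universal. We obtain a limit with all six diagonal quark couplings independent and complex. In the two-Higgs-doublet model, the terms that can cancel the top contribution to $\Delta M_{B_s}$ are controlled by the two helicity amplitudes of $b\to s\gamma$. At leading order, and with the inclusive value of $|V_{cb}|$, this gives $|\lambda_{tt}|<0.7$ for $80~\mathrm{GeV}\le m_{H^+}\le500$~GeV and $|\lambda_{tt}|<1$ up to $900$~GeV. The down-type couplings are unrestricted, and the up and charm couplings may be of order one. An explicit example shows that the same data do not give such a limit for three doublets. Under a mild condition on $\lambda_{bb}$ and $\lambda_{ss}$, we extend the limit to every charged Higgs boson in a model with any number of doublets.
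\end{abstract}

\section{Introduction}
The LHC has found one Higgs boson, but it has not told us how many Higgs doublets there are. Each doublet added to the standard model (SM) brings a charged scalar, whose exchange affects meson mixing and decays even when neutral currents conserve flavor at tree level. Its coupling to the top quark is of special interest, since it also governs the main production channel at colliders.

Mahmoudi and St{\aa}l \cite{MS} studied the two-Higgs-doublet model (2HDM) with general flavor-diagonal couplings $\lambda_{ff}$. Their principal general result is $|\lambda_{tt}|<1$ for $m_{H^+}\lesssim500$~GeV, stated to hold whatever the other couplings are. It follows from an expression for $\Delta M_{B_d}$ that retains only $\lambda_{tt}$, with real couplings and none to the first generation. Later analyses have sharpened the limit in the $Z_2$-symmetric \cite{EW,Z2fits} and aligned \cite{EW,aligned} models, where the couplings are family universal. Non-universal diagonal couplings have been discussed in \cite{PP,gFC}, and the loop amplitudes for general Yukawa matrices are given in \cite{CKG}, where they are used to constrain one or two couplings at a time. We know of no limit on $\lambda_{tt}$ that lets all the diagonal couplings vary together.

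Such a limit is not automatic. The box diagram that depends on $\lambda_{tt}$ alone increases the mass difference, as is typical of constrained minimal flavor violation \cite{BB}. There is also a left-right box proportional to $\lambda_{bb}\lambda_{ss}$, which can decrease it \cite{BCRS}. Without universality nothing ties this term to the strange quark mass, and it can cancel the top contribution completely.

In this paper we bound all such terms. We first derive an inequality for the mixing amplitude which is valid for any number of doublets. For two doublets, we then show that the left-right term is limited by the product of the two $b\to s\gamma$ helicity amplitudes. The measured photon polarization therefore leaves little room for a cancellation. The individual loop functions are known. What is new is the inequality, the limits that follow from it, and the observation that the unrestricted limit fails for three doublets. We do not address the other well-known constraint discussed in \cite{MS}, the lower limit on $m_{H^+}$ in the type II model.

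Sections~\ref{sec:scalar} and \ref{sec:yukawa} define the model and our assumptions. Section~\ref{sec:flavor} treats the observables and derives the 2HDM limit. Models with more doublets are the subject of Section~\ref{sec:multi}, and we conclude in Section~\ref{sec:conclusions}.

\section{Multi-doublet fundamentals}
\label{sec:scalar}
Consider $N$ doublets with vacuum expectation values $v_k/\sqrt2$, chosen real, where $\sum_kv_k^2=v^2=(246~\mathrm{GeV})^2$. Their charged components contain the Goldstone boson and $N-1$ physical states $H_a^+$ of mass $m_a$,
\begin{equation}
\phi_k^+=\frac{v_k}{v}\,G^++\sum_aU_{ka}H_a^+,\qquad \sum_a|U_{ka}|^2=1-\frac{v_k^2}{v^2}.
\label{eq:mixing}
\end{equation}
The potential is arbitrary and may violate CP. As in \cite{MS}, we respect the LEP limit \cite{LEP} and take $m_a\ge80$~GeV. Masses are measured in units of the running top mass $m_t=163$~GeV:
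\begin{equation}
z_a=m_a^2/m_t^2,\qquad z_W=m_W^2/m_t^2=0.2433.
\end{equation}
For $N=2$ we drop the index $a$ and write $y=1/z=m_t^2/m_{H^+}^2$.

\section{The Yukawa sector}
\label{sec:yukawa}
The charged scalars couple to quarks through
\begin{equation}
-\mathcal L_Y=\sum_aH_a^+\,\overline U\left(V\rho_a^DP_R-\rho_a^UVP_L\right)D+\mathrm{h.c.},
\label{eq:yukawa}
\end{equation}
where $V$ is the CKM matrix. We take $\rho_a^{U}$ and $\rho_a^D$ to be complex and diagonal at the scale $m_t$. Flavor-changing neutral couplings induced by loops then enter meson mixing only at two-loop order \cite{PP}. Two normalizations of the diagonal entries are useful:
\begin{equation}
\rho^a_{qq}=\frac{\sqrt2\,m_q}{v}\,\lambda^a_{qq}=\frac{\sqrt2\,m_t}{v}\,r^a_q .
\end{equation}
The $\lambda_{qq}$ are those of \cite{MS}, and $r_t=\lambda_{tt}$.

We assume no hierarchy among the couplings, only
\begin{equation}
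\sum_a|\rho^a_{tt}|^2\le4\pi,\qquad
\sum_a|\rho^a_{qq}|^2\le1,\qquad
\sum_a\frac{|\rho^a_{qq}|^2}{m_a^2}\le\frac1{v^2}\qquad(q=u,c).
\label{eq:assume}
\end{equation}
The last condition says that the four-quark interaction generated by $\rho_{uu}$ or $\rho_{cc}$ has at most half the Fermi strength. It follows from the second when all $m_a\ge v$, in which case $|\lambda_{cc}|$ may be as large as $280$. No condition is placed on $\rho_{dd}$, $\rho_{ss}$ or $\rho_{bb}$. The lepton couplings do not enter our amplitudes. We only require that they do not bias the determination of $|V_{cb}|$ from decays to electrons and muons.

The box diagrams depend on the couplings through the matrix
\begin{equation}
G_{pq}(\omega)=\sum_a\frac{r_p^a\,r_q^{a*}}{\omega+z_a},\qquad\omega\ge0,
\end{equation}
where $p$ and $q$ run over the six quarks. This is a Gram matrix, and hence positive semidefinite. With $G_q\equiv G_{qq}$ we have
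\begin{equation}
|G_{pq}|^2\le G_pG_q,\qquad G_q(\omega)\le g_q\equiv G_q(0)=m_q^2\sum_a\frac{|\lambda^a_{qq}|^2}{m_a^2}.
\label{eq:CS}
\end{equation}
Since $v^2/2m_t^2<1.15$, Eq.~\eqref{eq:assume} implies
\begin{equation}
G_{u,c}\le\min\left(\tfrac12,\,1.15/\omega\right),\qquad(\omega+1)\,G_{u,c}\le1.65 .
\label{eq:light}
\end{equation}

\section{Constraints from flavor physics}
\label{sec:flavor}
We use one-loop matching and leading-logarithmic QCD evolution. In the box diagrams all quark masses other than $m_t$ are set to zero at fixed $\rho_{qq}$. The inequalities below hold within this approximation, whose accuracy we discuss at the end of the section. All numbers follow from the closed expressions given here.

Table~\ref{tab:inputs} lists the three experimental constraints. Each is imposed separately at $95\%$~C.L.\ or more loosely, as explained when the observable is introduced.

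\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline
Observable & Leading couplings & Constraint\\
\hline
$\Delta M_{B_s}$ & $|r_t|^2$, $r_br_s^*$ & $|\Delta|\le1+\delta$, $\delta=0.07$\\
$b\to s\gamma$ rates, CP asymmetry & $r_t^*r_b$ & $|\delta C_7|\le D=0.15$\\
$b\to s\gamma$ photon polarization & $r_tr_s^*$ & $|\delta C_7'|\le D'=0.08$\\
\hline
\end{tabular}
\caption{Observables, the couplings they mainly depend on, and the constraints imposed. Here $\Delta=M_{12}/M_{12}^{\rm SM}$, and $\delta C_7^{(\prime)}$ are the new contributions at the $b$ quark scale.}
\label{tab:inputs}
\end{table}

We begin with $B_s$ mixing. The effective Hamiltonian is
\begin{equation}
\mathcal H=\frac{G_F^2m_t^2}{16\pi^2}\,(V_{tb}V_{ts}^*)^2\Bigl[I_{WW}\,Q_{VLL}+\sum_kI_k\,Q_k\Bigr],
\label{eq:Heff}
\end{equation}
with $Q_{VXY}=(\bar s\gamma_\mu P_Xb)(\bar s\gamma^\mu P_Yb)$ and $Q_{SXY}=(\bar sP_Xb)(\bar sP_Yb)$. The SM function \cite{MS} has the value $I_{WW}=2.248$. We take $f_{B_s}^2B_1=0.0452(14)~\mathrm{GeV}^2$ and $\hat\eta_B=0.84$ from \cite{DKLR}, the inclusive result $|V_{cb}|=41.97(48)\times10^{-3}$ \cite{FG}, and $|V_{tb}V_{ts}/V_{cb}|^2=0.964$ from unitarity. This gives $\Delta M_{B_s}^{\rm SM}=18.03(71)~\mathrm{ps}^{-1}$. The measured value is $17.766(6)~\mathrm{ps}^{-1}$ \cite{LHCbDM}, so that $|\Delta|\le17.766/(18.03-1.96\times0.71)<1.07$.

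To derive the $I_k$, let $\omega=-k^2/m_t^2$ for the loop momentum $k$, and set $m_t=1$. Define $\xi_i=V_{ib}V_{is}^*/(V_{tb}V_{ts}^*)$ and $f_i=\xi_i\,\omega/(\omega+m_i^2)$ for $i=u,c,t$. CKM unitarity gives
\begin{equation}
f_u=\xi_u,\qquad f_c=-1-\xi_u,\qquad f_t=\frac{\omega}{\omega+1},\qquad\sum_if_i=-\frac1{\omega+1},
\end{equation}
where $|\xi_u|\le0.025$. A quark line $b\to i\to s$, with scalar $a$ attached at the $b$ vertex and scalar $a'$ at the $s$ vertex, has the numerator
\begin{equation}
L_i^{aa'}=\slashed k\left(r_i^ar_i^{a'*}P_L+r_b^ar_s^{a'*}P_R\right)-m_i\left(r_b^ar_i^{a'*}P_R+r_i^ar_s^{a'*}P_L\right).
\end{equation}
The boxes with two scalars contribute
\begin{equation}
-4\int_0^\infty\!\dw\,\omega\sum_{i,j,a,a'}\frac{\xi_i\xi_j\;L_i^{aa'}\otimes L_j^{a'a}}{(\omega+m_i^2)(\omega+m_j^2)(\omega+z_a)(\omega+z_{a'})}
\end{equation}
to the bracket in Eq.~\eqref{eq:Heff}, with $\slashed k\otimes\slashed k\to-\frac{\omega}{4}\gamma_\mu\otimes\gamma^\mu$.

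In Feynman gauge the Goldstone boson is included by the shift $G_t\to G_t+1/(\omega+z_W)$. A $W$ boson replaces either scalar line by $-z_W\,\gamma_\mu P_L\otimes\gamma^\mu P_L/(\omega+z_W)$. Using $\gamma^\mu\gamma^\nu P_R\otimes\gamma_\nu\gamma_\mu P_L=4P_R\otimes P_L$, the $W$--$H^+$ boxes are
\begin{equation}
8z_W\int_0^\infty\!\dw\,\frac{\omega\,G_t\,Q_{VLL}-G_{bs}\,Q_{SLR}}{(\omega+1)^2(\omega+z_W)} .
\end{equation}
Collecting all terms with at least one physical scalar, we obtain
\begin{equation}
\begin{aligned}
I_{VLL}&=\int_0^\infty\!\dw\Bigl[\frac{2\omega(\omega+4z_W)}{(\omega+1)^2(\omega+z_W)}\,G_t+\sum_{i,j}f_if_j|G_{ij}|^2\Bigr],\\
I_{SLR}&=-8\int_0^\infty\!\dw\,\frac{G_{bs}\,(1+\omega G_t)}{(\omega+1)^2},\\
I_{VLR}&=-2\int_0^\infty\!\frac{\dw}{\omega+1}\sum_if_i\,G_{bi}G_{is},\\
I_{SRR}+I_{SLL}&=-4\int_0^\infty\!\dw\,\frac{\omega\,(G_{bt}^2+G_{ts}^2)}{(\omega+1)^2},\qquad
I_{VRR}=\int_0^\infty\!\dw\,\frac{G_{bs}^2}{(\omega+1)^2}.
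\end{aligned}
\label{eq:boxes}
\end{equation}
For one scalar coupled only to the top quark, the two terms of $I_{VLL}$ integrate to the functions $I_{WH}$ and $I_{HH}$ of \cite{MS}. The term of $I_{SLR}$ linear in $G_{bs}$ is the left-right box discussed in \cite{BCRS}.

The mixing amplitude is
\begin{equation}
\Delta=1+\frac{I_{VLL}+I_{VRR}+P_{LR}\,I_{SLR}+P_V\,I_{VLR}+P_S\,(I_{SRR}+I_{SLL})}{I_{WW}},
\label{eq:Delta}
\end{equation}
where the $P$'s are ratios of hadronic matrix elements at the scale $m_t$. In the operator basis of \cite{DKLR}, the averages quoted there give $q_n\equiv\Ave{Q_n}/\Ave{Q_1}=-0.97$, $1.585$ and $0.866$ for $n=2,4,5$. The leading-order evolution \cite{BJU} with $\eta=\alpha_s(m_t)/\alpha_s(m_b)=0.48$ yields
\begin{equation}
\begin{gathered}
P_{LR}=\eta^{-30/23}q_4=4.13,\qquad P_S\simeq\eta^{-0.89}q_2=-1.86,\\
P_V=-2\eta^{-3/23}q_5-\tfrac23\bigl(\eta^{-30/23}-\eta^{-3/23}\bigr)q_4=-3.50 .
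\end{gathered}
\label{eq:P}
\end{equation}
The $q_n$ have errors of about $5\%$. In the inequalities we use the more generous bounds $|P_{LR}|\le4.8$, $|P_V|\le4.0$ and $|P_S|\le2.2$.

We now bound $\mathrm{Re}\,\Delta$ from below. The first term of $I_{VLL}$ contributes
\begin{equation}
X=\sum_ah(z_a)\,|\lambda^a_{tt}|^2,\qquad
h(z)=\frac1{I_{WW}}\int_0^\infty\!\frac{2\omega(\omega+4z_W)\,\dw}{(\omega+1)^2(\omega+z_W)(\omega+z)}>0 .
\label{eq:X}
\end{equation}
In the second term, the matrix $\Gamma_{ij}=|G_{ij}|^2$ is real and symmetric. It is also positive semidefinite, being the entrywise product of $G$ and $G^*$. Write $f=f'+\mathrm{i}f''$, where $f''=(1,-1,0)\,\mathrm{Im}\,\xi_u$. Then
\begin{equation}
\mathrm{Re}\,(f^T\Gamma f)=f'^T\Gamma f'-f''^T\Gamma f''\ge-|\xi_u|^2\,(G_u^2+G_c^2).
\end{equation}
By Eq.~\eqref{eq:light}, $\int\dw\,G_{u,c}^2\le1.15$. This term can therefore lower $\mathrm{Re}\,\Delta$ by at most $2.3\,|\xi_u|^2/I_{WW}<0.001$.

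For the remaining terms we put $\bar G=\sqrt{G_bG_s}$ and introduce the normalized measure $\mathrm d\mu=\dw/(\omega+1)^2$. Equations~\eqref{eq:CS} and \eqref{eq:light}, together with $|\xi_u|+|\xi_c|\le1.05$, give
\begin{equation}
\begin{aligned}
|P_{LR}\,I_{SLR}|&\le38.4\int\!\mathrm d\mu\,\bar G\,(1+\omega G_t),\\
|P_V\,I_{VLR}|&\le8\int\!\mathrm d\mu\,\bar G\,(1.05\times1.65+\omega G_t),\\
|P_S\,(I_{SRR}+I_{SLL})|&\le8.8\int\!\mathrm d\mu\,\omega G_t\,(G_b+G_s),\qquad
|I_{VRR}|\le\int\!\mathrm d\mu\,\bar G^2 .
\end{aligned}
\end{equation}
We divide by $I_{WW}$, round the coefficients upward, and use $\mathrm{Re}\,\Delta\le|\Delta|\le1+\delta$. The result is
\begin{equation}
\begin{gathered}
X\le\delta+0.001+E,\\
E=\int\!\mathrm d\mu\,\Bigl\{23.4\,\bar G+0.45\,\bar G^2+\omega G_t\bigl[20.7\,\bar G+4\,(G_b+G_s)\bigr]\Bigr\}.
\end{gathered}
\label{eq:master}
\end{equation}
This holds for any number of doublets, any spectrum and any phases. The up and charm couplings have been eliminated, and only the bottom and strange couplings remain to be controlled.

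For the rest of this section we take $N=2$. The matrix $G$ then has rank one, and
\begin{equation}
r_br_s^*=\frac{(r_t^*r_b)\,(r_tr_s^*)}{|r_t|^2}.
\label{eq:rank}
\end{equation}
The two factors in the numerator are measured, with an enhancement $1/\epsilon_b$, by the two photon helicities in $b\to s\gamma$. Here $\epsilon_b=m_b/m_t=0.017$ at the scale $m_t$. The larger $|\lambda_{tt}|$ is, the smaller the left-right box must be.

To make this quantitative we need the dipole coefficients, including the light quark loops. The top loop is given in \cite{MS,bsg}, and its mirror image follows by parity:
\begin{equation}
\delta C_{7,8}=\frac{|r_t|^2}{3}F^{(1)}_{7,8}-\frac{r_t^*r_b}{\epsilon_b}F^{(2)}_{7,8},\qquad
\delta C'_{7,8}=\frac{r_br_s^*}{3}F^{(1)}_{7,8}-\frac{r_tr_s^*}{\epsilon_b}F^{(2)}_{7,8}.
\label{eq:dipole}
\end{equation}
Evolution to the $b$ quark scale selects the combination $0.60\,C_7+0.105\,C_8$. Thus
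\begin{equation}
\begin{aligned}
\delta C_7&=\frac{\Phi}{\epsilon_b}\,r_t^*r_b+y\Bigl[\kappa\,r_c^*r_b+\sum_in_i|r_i|^2\Bigr],\\
\delta C_7'&=\frac{\Phi}{\epsilon_b}\,r_tr_s^*+y\Bigl[\kappa\,r_cr_s^*+r_br_s^*\sum_in_i\Bigr],
\end{aligned}
\label{eq:C7}
\end{equation}
where
\begin{equation}
\Phi=-0.60F_7^{(2)}-0.105F_8^{(2)}=y\int_0^1\!\mathrm dt\,\frac{0.30\,t-0.0475\,t^2}{1-t+ty}.
\end{equation}

Upper bounds are sufficient for $\kappa$ and the $n_i$. The ratios $|F_7^{(1)}|/y$ and $|F_8^{(1)}|/y$ are largest at $y=0$, where they equal $7/24$ and $1/4$. Matching therefore contributes at most $0.068\,|\xi_i|$ to $|n_i|$. For the charm loop, $F^{(2)}_{7}/y$ and $F^{(2)}_{8}/y$ are replaced by $\frac14-\frac L3$ and $\frac34-\frac L2$ with $L=\ln(m_{H^+}^2/m_W^2)$, and $1/\epsilon_b$ by $m_c/m_b=0.22$. For $m_{H^+}\le1$~TeV this contributes at most $0.24\,|\xi_c|$ to $|\kappa|$.

Tree-level exchange also generates the operators $(\bar c_Rb_L)(\bar s_Lc_R)$ and $(\bar c_Lb_R)(\bar s_Lc_R)$, with strengths $y|r_c|^2$ and $y|r_cr_b|$ relative to $W$ exchange. Between $m_W$ and $m_b$ they mix into $C_7^{\rm eff}$ with coefficients of magnitude $0.13$ and $0.47$ \cite{JKLL}. The mirror operators, and the up quark analogue of the first, behave in the same way. We enlarge both coefficients by one half, which more than covers the evolution from $m_t$ to $m_W$. Adding the contributions gives
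\begin{equation}
|\kappa|\le1,\qquad|n_t|\le0.07,\qquad|n_c|+|n_u|\le0.3 .
\label{eq:kn}
\end{equation}

A fit to radiative decays \cite{PS} finds $-0.032<\mathrm{Re}\,\delta C_7<0.027$ from the rates and $-0.064<\mathrm{Im}\,\delta C_7<0.094$ from the CP asymmetry in $B\to K^*\gamma$. The second range depends on a hadronic phase, and we adopt the looser value $D=0.15$.

The photon polarization is measured in $B\to K^*e^+e^-$ at low $q^2$, where $A_T^{(2)}=0.11\pm0.10$ and $A_T^{\rm Im}=0.02\pm0.10$ \cite{LHCbee}. The sum of these in quadrature is $\sin2\chi$, where $\tan\chi$ is the ratio of the right-handed to the left-handed amplitude \cite{PS}. With the left-handed amplitude dominant, as the bound $D$ and the rate require, this gives $\sin2\chi\le0.31$ and $\tan\chi\le0.16$. In the normalization of $C_7$, the rate limits the left-handed amplitude to $0.40$, and the right-handed SM amplitude is about $0.01$. We therefore take $D'=0.08$.

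We can now combine the observables. Let $\lambda=|\lambda_{tt}|$ and $g=\frac12\min(1,v^2/m_{H^+}^2)$, so that $y|r_{u,c}|^2\le g$ by Eq.~\eqref{eq:assume}. The triangle inequality applied to Eqs.~\eqref{eq:C7} and \eqref{eq:kn} gives
\begin{equation}
\begin{gathered}
|r_b|\le\bar r_b=\frac{D+0.3\,g+0.07\,y\lambda^2}{A},\qquad
|r_s|\le\bar r_s=\frac{D'}{A-0.37\,y\,\bar r_b},\\
A=\frac{\Phi\lambda}{\epsilon_b}-\sqrt{yg},
\end{gathered}
\label{eq:rbrs}
\end{equation}
whenever both denominators are positive. With $p=\bar r_b\bar r_s$, Eq.~\eqref{eq:master} becomes
\begin{equation}
\begin{gathered}
h\lambda^2\le\delta+0.001+\bar E(\lambda),\\
\bar E=p\,J\,(23.4+0.45\,yp)+\lambda^2K\left[20.7\,p+4\,(\bar r_b^2+\bar r_s^2)\right].
\end{gathered}
\label{eq:main}
\end{equation}
This is our main result: a necessary condition that involves only $|\lambda_{tt}|$ and $m_{H^+}$. The loop functions are
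\begin{equation}
\begin{aligned}
J(z)&=\int\!\frac{\mathrm d\mu}{\omega+z}=\frac{z-1-\ln z}{(z-1)^2},\\
K(z)&=\int\!\frac{\omega\,\mathrm d\mu}{(\omega+z)^2}=\frac{(z+1)\ln z-2(z-1)}{(z-1)^3},\\
h(z)&=\frac1{I_{WW}}\left[2-2zJ(z)+6z_W\,\frac{zJ(z)-z_WJ(z_W)}{z-z_W}\right].
\end{aligned}
\end{equation}

\begin{table}[t]
\centering\small
\begin{tabular}{rccccccccc}
\hline
$m_{H^+}$ & $h$ & $J$ & $K$ & $\Phi$ & $\lambda_0$ & $h\lambda_0^2-0.071$ & $\bar E(\lambda_0)$ & Top only\\
\hline
80 & 1.009 & 1.153 & 0.567 & 0.196 & \textbf{0.40} & 0.0905 & 0.0882 & 0.26\\
150 & 0.677 & 0.558 & 0.196 & 0.142 & \textbf{0.43} & 0.0543 & 0.0466 & 0.32\\
300 & 0.3581 & 0.2048 & 0.0425 & 0.0812 & \textbf{0.52} & 0.0258 & 0.0228 & 0.43\\
400 & 0.2594 & 0.1279 & 0.0202 & 0.0605 & \textbf{0.58} & 0.0163 & 0.0153 & 0.51\\
500 & 0.1979 & 0.0872 & 0.0110 & 0.0471 & \textbf{0.65} & 0.0126 & 0.0117 & 0.58\\
750 & 0.1162 & 0.0421 & 0.0033 & 0.0285 & \textbf{0.83} & 0.0090 & 0.0079 & 0.75\\
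900 & 0.0901 & 0.0300 & 0.0019 & 0.0224 & \textbf{0.94} & 0.0086 & 0.0068 & 0.84\\
\hline
\end{tabular}
\caption{Cancellation-free limits $|\lambda_{tt}|<\lambda_0$ in the 2HDM, with masses in GeV. The two columns after $\lambda_0$ show that Eq.~\eqref{eq:main} is violated there. The last column is the conventional limit for the same $\delta$, with all other couplings set to zero.}
\label{tab:limits}
\end{table}

Table~\ref{tab:limits} lists values $\lambda_0$ at which Eq.~\eqref{eq:main} is violated. All larger values are then excluded as well. To see this, expand the denominators in Eq.~\eqref{eq:rbrs} in geometric series. The quantity $(0.071+\bar E)/\lambda^2$ becomes a sum of powers of $\lambda$ with non-negative coefficients, and is therefore convex in $\ln\lambda$. The same is true of $y\bar r_b/A$, so the denominators remain positive between any two points where they are positive. It is thus enough to test $\lambda_0$ and $\lambda=3.8$, beyond which Eq.~\eqref{eq:assume} fails. At $\lambda=3.8$ the right-hand side of Eq.~\eqref{eq:main} is less than a tenth of the left-hand side in every row.

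The argument extends to whole ranges of masses. Each of $h$, $\Phi$, $J$, $K$, $y$ and $g$ is non-increasing in $m_{H^+}$. The bound $\bar E$ falls with $\Phi$ and grows with $J$, $K$, $y$ and $g$. On an interval we may therefore evaluate $h$ and $\Phi$ at the upper end and the other four at the lower end. The outcome is shown in Table~\ref{tab:intervals}, and the test at $\lambda=3.8$ is again passed by more than a factor of ten. We conclude that
\begin{equation}
\begin{aligned}
|\lambda_{tt}|&<0.7&&\text{for }80~\mathrm{GeV}\le m_{H^+}\le500~\mathrm{GeV},\\
|\lambda_{tt}|&<1&&\text{for }80~\mathrm{GeV}\le m_{H^+}\le900~\mathrm{GeV},
\end{aligned}
\label{eq:result}
\end{equation}
for all complex diagonal couplings that satisfy Eq.~\eqref{eq:assume}.

\begin{table}[t]
\centering\small
\begin{tabular}{lcccccc}
\hline
$m_{H^+}$ (GeV) & 80--150 & 150--300 & 300--400 & 400--500 & 500--750 & 750--900\\
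\hline
$\lambda$ & 0.7 & 0.7 & 0.7 & 0.7 & 1 & 1\\
$h\lambda^2-0.071\ge$ & 0.260 & 0.104 & 0.056 & 0.025 & 0.045 & 0.019\\
$\bar E\le$ & 0.074 & 0.071 & 0.025 & 0.019 & 0.016 & 0.010\\
\hline
\end{tabular}
\caption{Violation of Eq.~\eqref{eq:main} on entire mass intervals.}
\label{tab:intervals}
\end{table}

Two examples at $m_{H^+}=500$~GeV show how much room the estimates leave. Both have $r_u=r_c=0$ and use the central values in Eq.~\eqref{eq:P}. The point $(r_t,r_b,r_s)=(0.60,0.090,0.048)$ gives $\Delta=1.070$, $\delta C_7=0.15$ and $\delta C_7'=0.08$. The conventional limit of $0.58$ can thus be exceeded, and the constraints in Table~\ref{tab:inputs} cannot yield a limit below about $0.60$. Our value $0.65$ is within $10\%$ of the best possible one.

The point $(0.75,0.265,0.154)$ gives $\Delta=1.069$, $\delta C_7=0.55$ and $\delta C_7'=0.32$. Since the effective SM amplitude is $-0.37$ \cite{PS}, the sum of the squared helicity amplitudes keeps its SM value. The inclusive rate alone would therefore not be enough to establish Eq.~\eqref{eq:result}.

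Equation~\eqref{eq:main} is easily evaluated for other inputs. At $500$~GeV, discarding all information on the phase of $C_7$ ($D=0.8$) changes the limit from $0.65$ to $0.76$. Like every limit from $\Delta M_{B_s}$, ours is sensitive to $|V_{cb}|$. The average $41.1(1.2)\times10^{-3}$ of the inclusive and exclusive values \cite{PDG} corresponds to $\delta\simeq0.2$ and a limit of $1.03$. With that input the gain over \cite{MS} lies only in the generality.

We can also estimate the corrections to our approximation. The leading charm mass effect is the term
\begin{equation}
4\,\xi_c\,\frac{m_c}{m_t}\int_0^\infty\!\dw\,\frac{(\omega+4z_W)\,\mathrm{Re}\,G_{tc}}{(\omega+1)(\omega+z_W)}
\end{equation}
in $I_{VLL}$. For $m_{H^+}=500$~GeV, $\lambda=0.65$ and $|\rho_{cc}|=1$ it changes $\Delta$ by at most $0.002$, and the limit by $1\%$. We expect higher-order QCD corrections to $X$ to be of order $10\%$, or $5\%$ in the limit. They affect the conventional leading-order limit in the same way.

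\section{Models with more than two doublets}
\label{sec:multi}
For $N\ge3$ the matrix $G$ need not have rank one, and there is no analogue of Eq.~\eqref{eq:rank}. The limit \eqref{eq:result} then fails. Take three doublets, with $m_1=500$~GeV and $m_2=300$~GeV. Let the only coupling of $H_1^+$ be $\lambda_{tt}=1.2$, and let $H_2^+$ have only real down-type couplings $r_d$, $r_s$, $r_b$. All entries of $G$ that connect up-type and down-type quarks vanish, and Eqs.~\eqref{eq:boxes}--\eqref{eq:P} give
\begin{equation}
I_{WW}(\Delta-1)=0.799-7.77\,r_br_s+0.048\,(r_br_s)^2 .
\end{equation}
This vanishes at $r_br_s=0.103$. The enhanced terms in Eq.~\eqref{eq:C7} are absent, so $|\delta C_7|$ and $|\delta C_7'|$ are both below $0.012$. All the constraints in Table~\ref{tab:inputs} are satisfied, although $|\lambda_{tt}|>1$.

Adding $B_d$ and kaon mixing does not help. Their new amplitudes have the same form, with the independent products $r_br_d$ and $r_sr_d$ in place of $r_br_s$. For kaons $P_{LR}$ is of order $10^2$ \cite{BJU}, and the three amplitudes vanish together for $r_b\approx1.7$ and $r_s\approx r_d\approx0.06$. We make no claim that this point passes other tests, such as direct searches. It shows that a limit from these observables needs a condition on the down-type couplings.

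A suitable condition follows from Eq.~\eqref{eq:master}. By Eq.~\eqref{eq:CS}, $\bar G\le\bar g\equiv\sqrt{g_bg_s}$, and Eq.~\eqref{eq:X} implies $\int\mathrm d\mu\,\omega G_t\le I_{WW}X/2$. For $\bar g\le1$ we find
\begin{equation}
\bigl[1-4.5\,(g_b+g_s)-24\,\bar g\bigr]\sum_ah(z_a)\,|\lambda^a_{tt}|^2\le\delta+0.001+24\,\bar g .
\label{eq:anyN}
\end{equation}
No input from $b\to s\gamma$ is used here, and the constants do not depend on $N$. For real couplings the term $4.5\,(g_b+g_s)$ can be dropped, because $P_S(I_{SRR}+I_{SLL})$ is then non-negative.

Suppose in particular that
\begin{equation}
\sum_a\frac{|\lambda^a_{qq}|^2}{m_a^2}\le\frac1{(16~\mathrm{GeV})^2}\qquad(q=s,b).
\label{eq:downcond}
\end{equation}
In the type II 2HDM this would read $\tan\beta\le31$ for $m_{H^+}=500$~GeV. With $m_s/m_b=0.019$ we have $g_b\le0.03$ and $\bar g\le5.7\times10^{-4}$, and Eq.~\eqref{eq:anyN} gives
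\begin{equation}
\sum_ah(z_a)\,|\lambda^a_{tt}|^2<0.10 .
\label{eq:sum}
\end{equation}
Every term in the sum is non-negative. Each charged Higgs boson lighter than $500$~GeV must therefore have $|\lambda_{tt}^a|<0.72$, however many others there are and whatever their masses.

Finally we translate this to models where a discrete symmetry couples all up-type quarks to a single doublet, with vacuum expectation value $v_u$ \cite{GW,Grossman}. There $\lambda^a_{tt}=U_{ua}v/v_u$, and Eq.~\eqref{eq:mixing} gives $\sum_a|\lambda_{tt}^a|^2=v^2/v_u^2-1$. Since $h$ is decreasing, Eq.~\eqref{eq:sum} implies
\begin{equation}
\frac{v_u^2}{v^2}>\frac{h(z_{\max})}{h(z_{\max})+0.10},
\end{equation}
where $z_{\max}$ refers to the heaviest charged state. This is the $N$-doublet form of the lower limit on $\tan\beta$. If no charged state lies above $500$~GeV, it gives $v_u>200$~GeV. When the down-type quarks couple to the same doublet, as in types I and IV of \cite{MS}, Eq.~\eqref{eq:downcond} follows from Eq.~\eqref{eq:assume} and $m_a\ge80$~GeV. For the other assignments it is an additional assumption.

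\section{Conclusions}
\label{sec:conclusions}
With non-universal diagonal couplings, the charged Higgs contribution to $B_s$ mixing contains terms of both signs. We have bounded all of them in a single inequality, Eq.~\eqref{eq:master}. For two doublets, the helicity amplitudes of $b\to s\gamma$ reduce it to a condition on $|\lambda_{tt}|$ and $m_{H^+}$ alone. At leading order and with inclusive $|V_{cb}|$, the limit of \cite{MS} improves from $1$ to $0.7$ for masses up to $500$~GeV, and the range in which $|\lambda_{tt}|<1$ extends to $900$~GeV. These limits allow for arbitrary phases, arbitrary down-type couplings, and large up and charm couplings. They do not tighten the existing constraints on the $Z_2$-symmetric and aligned 2HDM. They show that a limit of nearly the same strength holds without universality: at the tabulated masses from $400$~GeV upward, it is within $15\%$ of the conventional one.

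The number of doublets matters. With three of them the top and down-type couplings can belong to different scalars, and the cancellation is then hidden from $b\to s\gamma$. Under the condition \eqref{eq:downcond} a limit is recovered for every charged state and every $N$. Within the assumptions made here, the discovery of a charged Higgs boson that clearly violates Eq.~\eqref{eq:result} would point to off-diagonal couplings or to further new particles, such as a second charged scalar with large down-type couplings.

\end{document}
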